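\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PSH}{{\rm PSH}}
\newcommand{\MA}{{\rm MA}}
\newcommand{\MR}{{\rm M}_{\mathbb R}}
\newcommand{\Eo}{\mathcal E^1}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{{\bf 1}}

\begin{document}

\title[Criticality and stability for Monge-Amp\`ere eigenfunctions]{Criticality and stability for the Monge-Amp\`ere eigenvalue problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Complex Monge-Amp\`ere operator, eigenvalue, ground state, stability, plurisubharmonic envelope}

\begin{abstract}
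Lu and Zeriahi proved that the finite energy eigenfunctions of the complex Monge-Amp\`ere operator in a bounded hyperconvex domain are proportional, when they exist. We remove the assumptions of finite energy and of existence. For any Radon measure, the eigenvalue equation has a negative plurisubharmonic solution, in the non-pluripolar sense, exactly up to the level given by the Rayleigh quotient. The solution is unique up to scaling if and only if the corresponding Poincar\'e inequality cannot be improved.

Uniqueness comes from a stability inequality whose exponent is optimal and whose constant does not depend on the measure. We also determine the limit of the inverse iteration, show that it converges geometrically under the continuity hypothesis of Lu and Zeriahi, and treat the real Monge-Amp\`ere operator.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

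For a Schr\"odinger operator, the bottom of the spectrum is the largest level at which there is a positive solution, of finite energy or not. Positive supersolutions at that level are proportional exactly when the associated Poincar\'e inequality cannot be improved. These facts are the Allegretto--Piepenbrink theorem and the ground state alternative; see \cite{Mur86}, and \cite{PT07} for the $p$-Laplacian. We prove their analogues for the Monge-Amp\`ere operator.

The real Monge-Amp\`ere eigenvalue problem goes back to Lions \cite{Lio85} and Tso \cite{Tso90}, and was solved on general convex domains by L\^e \cite{Le18}. The complex problem with smooth data was solved by Badiane and Zeriahi \cite{BZ23}, and general measures were considered by Lu and Zeriahi \cite{LZ25}.

Throughout, $\Omega\subset\C^n$ is a bounded hyperconvex domain and $\mu\ne0$ is a positive Radon measure on $\Omega$. On Cegrell's finite energy class $\Eo=\Eo(\Omega)$ we set
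\[
E(v)=\int_\Omega(-v)(dd^cv)^n,\qquad I_\mu(v)=\int_\Omega(-v)^{n+1}d\mu,
\]
and we define $\lambda_1=\lambda_1(\mu)\in[0,+\infty)$ by
\[
\lambda_1^n=\inf\{E(v)/I_\mu(v)\;:\;v\in\Eo\setminus\{0\}\}.
\]
Let $\PSH^-$ be the cone of plurisubharmonic (psh) functions $u<0$ in $\Omega$, $u\not\equiv-\infty$. Let $\MA(u)$ be the non-pluripolar Monge-Amp\`ere measure of $u$; it equals $(dd^cu)^n$ if $u$ is locally bounded or lies in $\Eo$. For $\lambda>0$ we study the equation
\begin{equation}\label{eq:main}
\MA(u)=(-\lambda u)^n\mu,\qquad u\in\PSH^-.
\end{equation}
A \emph{subsolution} is a function $u\in\PSH^-$ with $\MA(u)\ge(-\lambda u)^n\mu$.

The main theorem of \cite{LZ25} says that if \eqref{eq:main} has a solution $\varphi\in\Eo$, then $\lambda=\lambda_1$ and every subsolution in $\Eo$ is a multiple of $\varphi$. Infinite energy has since been studied in the real setting. L\^e \cite[Theorems 1.1(iv), 1.2]{Le26} characterized $\lambda_1$ by subsolutions under a vanishing mass condition. He also showed that an infinite energy eigenfunction at the level $\lambda_1$ excludes a finite energy one, and found measures with infinitely many eigenvalues. Gu \cite{Gu26} proved that the energy is automatically finite for the densities ${\rm dist}^{-\alpha}$, $0\le\alpha<2$. These works leave open what governs existence and uniqueness when the Rayleigh quotient has no minimizer.

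Our first theorem answers this question. We call $\mu$ \emph{critical} if $\lambda_1>0$ and there is no positive measure $\sigma\neq0$ such that $\lambda_1^nI_\mu+I_\sigma\le E$ on $\Eo$.

\begin{theorem}\label{thm:main}
Let $\mu\neq0$ be a positive Radon measure on $\Omega$, and let $\lambda>0$.
\begin{enumerate}
\item Equation \eqref{eq:main} has a solution if and only if it has a subsolution, if and only if $\lambda\le\lambda_1$.
\item If $\lambda=\lambda_1$ and $\mu$ is critical, then all subsolutions are positive multiples of one solution $\varphi$. In every other case with $\lambda\le\lambda_1$, for each $x$ outside a pluripolar set there is a solution $u\le\log|z-x|+O(1)$, and the solutions are not all proportional.
\item There is a solution in $\Eo$ if and only if $\lambda=\lambda_1$, $\mu$ is critical and $I_\mu(\varphi)<+\infty$.
\end{enumerate}
\end{theorem}

We call $\varphi$ the \emph{ground state}. Statements (2) and (3) contain \cite[Theorem 1.1]{LZ25}, and show that the subsolution there needs no energy bound and no boundary condition. A ground state may have infinite energy, and uniqueness may fail at $\lambda_1$ (Example \ref{ex:hardy}). Note that \eqref{eq:main} prescribes no boundary values and allows poles. Some such enlargement is necessary: for $n\ge2$ a critical measure may have no subsolution at the level $\lambda_1$ in Cegrell's class $\mathcal E$, the domain of definition of $(dd^c\cdot)^n$ (Example \ref{ex:wild}).

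The uniqueness proof in \cite{LZ25} rests on an equality between finite energies. We replace it by the following quantitative statement.

\begin{theorem}\label{thm:stab}
Let $K\subset\Omega$ be compact and $1\le p<\infty$. There is $C=C(\Omega,K,p)$ such that, for all $v\in\Eo$ and $\psi\in\PSH^-$,
\[
\inf_{a\ge0}\|v-a\psi\|_{L^p(K)}^{n+1}\le C\left(E(v)-\int_\Omega\frac{(-v)^{n+1}}{(-\psi)^n}\,\MA(\psi)\right).
\]
In particular, if $\psi$ is a subsolution of \eqref{eq:main}, the left-hand side is at most $C\,(E(v)-\lambda^nI_\mu(v))$.
\end{theorem}

The exponent $n+1$ cannot be lowered, even for $v$ close to a fixed bounded eigenfunction (Example \ref{ex:sharp}). The right-hand side was known to be nonnegative for $\psi\in\Eo$ \cite[Corollary 3.7]{LZ25}, and for convex functions continuous up to the boundary \cite[Proposition 6.7]{Le26}. Remainder terms in the Poincar\'e inequality are known for the $p$-Laplacian \cite{FT02,YZ26}. We know of none for the Monge-Amp\`ere operator, even with smooth data.

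The use of the envelope of $\min(v-u,0)$ in this problem is due to \cite{LZ25}. The new step is to consider it together with the envelope of $\min(u-v,0)$, and to bound the energy of their maximum (Proposition \ref{prop:two}).

We next consider the inverse iteration of Abedin and Kitagawa \cite{AK20}:
\begin{equation}\label{eq:iter}
(dd^cu_{k+1})^n=R(u_k)(-u_k)^n\mu,\qquad R=E/I_\mu,\qquad u_k\in\Eo\setminus\{0\}.
\end{equation}
Write $\Eo_C=\{v\in\Eo:E(v)\le C\}$. After \cite{Le20,Zer25}, convergence was proved in \cite[Theorem 1.2]{LZ25} when $I_\mu$ is continuous on each $\Eo_C$.

\begin{theorem}\label{thm:iter}
Assume $\lambda_1>0$ and let $u_0\in\Eo\setminus\{0\}$.
\begin{enumerate}
\item $R(u_k)\to\lambda_1^n$.
\item If there is an eigenfunction in $\Eo$, then $u_k$ converges to one in $L^1_{\rm loc}$ and in $L^{n+1}(\mu)$. Otherwise $u_k\to0$ in $L^1_{\rm loc}$.
\item If $I_\mu$ is continuous on each $\Eo_C$, there is $\kappa=\kappa(\Omega,\mu)<1$ such that $R(u_k)-\lambda_1^n$ and $\|u_k-\lim_ju_j\|_{L^{n+1}(\mu)}$ are $O(\kappa^k)$.
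\end{enumerate}
\end{theorem}

The real analogue of (1) is \cite[Theorem 1.2(iii)]{Le26}. The rate in (3) appears to be new even for Lebesgue measure.

Finally, let $D\subset\R^n$ be a bounded convex domain and $\MR$ the real Monge-Amp\`ere operator. Let $\Eo(D)$ consist of the convex functions $v\in C^0(\bar D)$ that vanish on $\partial D$ and satisfy $E_\R(v)=\int_D(-v)\MR(v)<+\infty$. For a positive Radon measure $\nu\ne0$ on $D$, define $\lambda_1(\nu)$ and criticality as above, using $E_\R$ and $\Eo(D)$.

\begin{theorem}\label{thm:real}{\;}
\begin{enumerate}
\item There is $C=C(D)$ such that, for all $v\in\Eo(D)$ and all convex $\psi<0$,
\[
\inf_{a\ge0}\,\sup_D|v-a\psi|^{n+1}\le C\left(E_\R(v)-\int_D\frac{(-v)^{n+1}}{(-\psi)^n}\,\MR(\psi)\right).
\]
\item Let $\lambda>0$. Convex functions $\psi<0$ with $\MR(\psi)\ge(-\lambda\psi)^n\nu$ exist if and only if $\lambda\le\lambda_1(\nu)$. They are then all proportional if and only if $\lambda=\lambda_1(\nu)$ and $\nu$ is critical. In that case they satisfy $\MR(\psi)=(-\lambda\psi)^n\nu$ and tend to $0$ at $\partial D$.
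\end{enumerate}
\end{theorem}

Section \ref{sec:prelim} collects the tools from pluripotential theory. Theorem \ref{thm:stab} is proved in Section \ref{sec:stab}, and Theorem \ref{thm:main} in Section \ref{sec:eigen}, which ends with the examples. Sections \ref{sec:iter} and \ref{sec:real} contain the proofs of Theorems \ref{thm:iter} and \ref{thm:real}.

\section{Preliminaries}\label{sec:prelim}

We normalize $d^c$ so that $(dd^c\log|z|)^n=\delta_0$. ``Quasi-everywhere'' (q.e.) means outside a pluripolar set. Differences and quotients of psh functions are defined q.e. Integrals are over $\Omega$ unless stated otherwise.

\subsection{The energy functional}
We refer to \cite{Ceg98,Ceg04} and \cite[Section 2]{LZ25} for the convex cones $\mathcal E^0\subset\Eo\subset\mathcal E$ and for the following facts. Each of $\Eo$ and $\mathcal E$ contains every nonpositive psh majorant of its elements. On $\mathcal E$, the Radon measure $(dd^cu)^n$ is continuous along decreasing sequences. For $u_0,\dots,u_n\in\Eo$, the measure $dd^cu_1\wedge\dots\wedge dd^cu_n$ vanishes on pluripolar sets, and the integral of $-u_0$ against it is finite and symmetric in $u_0,\dots,u_n$. Moreover,
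\begin{equation}\label{eq:holder}
\int(-v)(dd^cu)^n\le E(v)^{1/(n+1)}E(u)^{n/(n+1)}.
\end{equation}
If $u\le v$ in $\Eo$, then $\int(dd^cv)^n\le\int(dd^cu)^n$. Along $u_t=(1-t)u+tv$ the energy is a convex polynomial with derivative $(n+1)\int(u-v)(dd^cu_t)^n$. Hence
\begin{equation}\label{eq:convex}
\int(u-v)(dd^cu)^n\le\frac{E(v)-E(u)}{n+1}\le\int(u-v)(dd^cv)^n .
\end{equation}
The sets $\Eo_C$ are convex, and compact in $L^1_{\rm loc}$.

\begin{theorem}[\cite{Ceg98}]\label{thm:ceg}
If a positive measure $m$ satisfies $\int(-v)dm\le AE(v)^{1/(n+1)}$ for some $A$ and all $v\in\Eo$, then $m=(dd^cu)^n$ for a unique $u\in\Eo$. If $u,v\in\Eo$ and $(dd^cu)^n\le(dd^cv)^n$, then $u\ge v$.
\end{theorem}

\subsection{The maximum principle}
Following \cite{BT87}, $\MA(u)$ is the increasing limit of $\one_{\{u>-t\}}(dd^c\max(u,-t))^n$ as $t\to+\infty$. It vanishes on pluripolar sets, but need not be locally finite. We have $\MA(u+v)\ge\MA(u)$, and $\MA(u)=\one_{\{u>-\infty\}}(dd^cu)^n$ for $u\in\mathcal E$. For psh $u,v$,
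\begin{equation}\label{eq:max}
\MA(\max(u,v))\ge\one_{\{u\ge v\}}\MA(u)+\one_{\{u<v\}}\MA(v),
\end{equation}
with equality on $\{u\ne v\}$. In particular, if $u\le v$, then $\MA(u)\le\MA(v)$ on $\{u=v\}$. For $u,v\in\Eo$, \eqref{eq:max} also holds with $\MA(\cdot)$ replaced by $dd^c(\cdot)\wedge T$, where $T=dd^cw_1\wedge\dots\wedge dd^cw_{n-1}$ and $w_i\in\Eo$. See \cite{BT87,NP09,ACLR25}.

\begin{lemma}\label{lem:closed}
Let $\nu$ be a Radon measure vanishing on pluripolar sets, and let $F\ge0$ be continuous on $(-\infty,0]$. Assume that $\psi_j\in\PSH^-$ satisfy $\MA(\psi_j)\ge F(\psi_j)\nu$, and that $\psi=\lim_j(\sup_{k\ge j}\psi_k)^*\not\equiv-\infty$. Then $\MA(\psi)\ge F(\psi)\nu$.
\end{lemma}

\begin{proof}
By \eqref{eq:max} the inequality is stable under finite maxima. So it suffices to treat a monotone sequence $(\psi_j)$ converging q.e. to a psh function $\psi$. We have $(dd^c\max(\psi_j,-t))^n\ge\one_{\{\psi_j>-t\}}F(\psi_j)\nu$. The Bedford--Taylor convergence theorems and Fatou's lemma give the same inequality for $\psi$. Restrict it to $\{\psi>-t\}$ and let $t\to+\infty$.
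\end{proof}

\subsection{Plurisubharmonic envelopes}
Let $P(f)$ be the largest psh function lying below $f$ q.e., and put $P(f,g)=P(\min(f,g))$. If $f\le0$ is quasi-continuous and has a minorant in $\Eo$, then $P(f)\in\Eo$, and $(dd^cP(f))^n$ is carried by the contact set $\{P(f)=f\}$. See \cite[Theorem 2.7]{ACLR25} and \cite[Section 2.4]{LZ25}.

\subsection{Compactness}
Fix a closed ball $B\subset\Omega$ and write $\|u\|=\int_B|u|\,dV$. The set $\{u\in\PSH^-:\|u\|=1\}$ is compact in $L^p_{\rm loc}$ for every $p<\infty$ \cite[Chapters 3 and 4]{Hor94}. With Hartogs' lemma this gives, for $K\subset\Omega$ compact, constants $c,C>0$ such that
\begin{equation}\label{eq:harnack}
\|u\|_{L^p(K)}\le C\|u\|,\qquad\sup_Ku\le-c\|u\|,\qquad u\in\PSH^-\cup\{0\}.
\end{equation}
If psh functions $u_j$ converge to a psh function $u$ in $L^1_{\rm loc}$, and $\nu$ is a Radon measure vanishing on pluripolar sets, then a subsequence converges to $u$ $\nu$-a.e. This follows from \cite[Lemma 1.4, Corollary 1.5]{CK06}, applied to $e^{u_j}$. It is used only in Section \ref{sec:iter}.

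\section{The stability inequality}\label{sec:stab}

For $\psi\in\PSH^-$ and $v\in\Eo$ we set
\[
\mu_\psi=(-\psi)^{-n}\MA(\psi),\qquad\D(v,\psi)=E(v)-\int(-v)^{n+1}d\mu_\psi .
\]
Thus $\mu_{a\psi}=\mu_\psi$ for $a>0$, and \eqref{eq:main} reads $\mu_u=\lambda^n\mu$.

\subsection{Picone type inequalities}
The first lemma plays the role of Picone's identity for the $p$-Laplacian \cite{AH98}.

\begin{lemma}\label{lem:picone}
For $\psi\in\PSH^-$ and $v\in\Eo$,
\begin{align}
\int(-v)^{n+1}d\mu_\psi&\le E(v),\label{eq:picone}\\
\int(-\psi)(-v)^nd\mu_\psi&\le\int(-\psi)(dd^cv)^n.\label{eq:weighted}
\end{align}
If $u,v\in\Eo\setminus\{0\}$ and $u\ge2v$, then
\begin{equation}\label{eq:swap}
\D(u,v)\le n2^{n+1}\D(v,u).
\end{equation}
\end{lemma}

\begin{proof}
Let $u,v\in\Eo\setminus\{0\}$ and $h=v/u$. Put $\alpha_k=(-u)(dd^cu)^k\wedge(dd^cv)^{n-k}$ for $0\le k\le n$. For $k<n$ put $T_k=(dd^cu)^k\wedge(dd^cv)^{n-1-k}$ and $\beta_k=h\alpha_{k+1}$. Then
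\[
\alpha_k=(-u)dd^cv\wedge T_k,\qquad\beta_k=(-v)dd^cu\wedge T_k
\]
have the same finite mass. We claim that
\[
F_k(t):=\alpha_k(h>t)-\beta_k(h>t)\ge0,\qquad t>0.
\]
Indeed, $\{h>t\}=\{v<tu\}$. With $w=\max(v,tu)$, symmetry and the maximum principle give
\begin{align*}
t\,\alpha_k(h>t)+\int_{\{h\le t\}}(-v)dd^cv\wedge T_k
&=\int(-w)dd^cv\wedge T_k=\int(-v)dd^cw\wedge T_k\\
&\ge t\,\beta_k(h>t)+\int_{\{h\le t\}}(-v)dd^cv\wedge T_k,
\end{align*}
which proves the claim. Integrating in $t$, we get $\int h^qd\alpha_k\ge\int h^{q+1}d\alpha_{k+1}$ for all $q\ge0$. Chaining these inequalities with $q=k$ gives \eqref{eq:weighted} for $\psi=u$. With $q=k+1$ all the integrals are at most $\int h\,d\alpha_0=E(v)$, and we obtain
\begin{equation}\label{eq:layer}
\D(v,u)=\sum_{k=0}^{n-1}(k+1)\int_0^\infty t^kF_k(t)\,dt\ge0 .
\end{equation}

For general $\psi$, apply these results to $u_j=\max(\psi,jv)\in\Eo$. On $\{\psi>jv\}$ we have $u_j=\psi$ and $\mu_{u_j}=\mu_\psi$, and these sets increase to $\{\psi>-\infty\}$. Since $-u_j\le-\psi$, both \eqref{eq:picone} and \eqref{eq:weighted} follow by monotone convergence.

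Now exchange $u$ and $v$. The pair $(\alpha_{n-1-k},\beta_{n-1-k})$ becomes $(\beta_k,\alpha_k)$. As the masses are equal, $F_{n-1-k}(s)$ becomes $F_k(1/s)$ for almost every $s$. Thus \eqref{eq:layer} yields
\[
\D(u,v)=\sum_{k=0}^{n-1}(n-k)\int_0^\infty t^{k-n-1}F_k(t)\,dt .
\]
If $u\ge2v$, then $h\ge1/2$, so $F_k(t)=0$ for $t<1/2$. Comparison with \eqref{eq:layer} gives \eqref{eq:swap}.
\end{proof}

Taking $\psi=|z|^2-A$ in \eqref{eq:picone}, with $A$ large, we recover the bound
\begin{equation}\label{eq:L1}
\|v\|^{n+1}\le CE(v),\qquad v\in\Eo .
\end{equation}

\begin{lemma}\label{lem:trunc}
If $\psi\in\PSH^-$, $v\in\Eo\setminus\{0\}$ and $u=\max(\psi,2v)$, then $\D(v,u)\le\D(v,\psi)$.
\end{lemma}

\begin{proof}
By \eqref{eq:picone}, $\int(-u)^{n+1}d\mu_\psi\le E(u)=\int(-u)^{n+1}d\mu_u<+\infty$. The two measures agree on $G=\{\psi>2v\}$, and $u=2v$ off $G$. Hence $\int_{\Omega\setminus G}(-v)^{n+1}d\mu_\psi\le\int_{\Omega\setminus G}(-v)^{n+1}d\mu_u$. Now add the integrals of $(-v)^{n+1}$ over $G$.
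\end{proof}

\subsection{Energy of envelopes}
In the next two lemmas we follow the energy along a path of envelopes, in the spirit of \cite{BB10}.

\begin{lemma}\label{lem:one}
Let $u,v\in\Eo\setminus\{0\}$ and $w=P(v-u,0)$. Then
\[
E(w)\le\int(u-v)_+^{n+1}d\mu_u+\D(v,u).
\]
\end{lemma}

\begin{proof}
For $0\le t\le1$ let $w_t=P(v-tu,0)$. Then $w_t\ge v$, so $w_t\in\Eo$. Fix $s<t$. Either $w_t\equiv0$ or $w_t<0$, so in both cases $(dd^cw_t)^n$ is carried by $\{w_t=v-tu\}$. On that set $w_t-w_s\ge(t-s)(-u)$ q.e. We use \eqref{eq:convex}, then \eqref{eq:weighted} and $-w_t\ge(tu-v)_+$:
\[
\frac{E(w_s)-E(w_t)}{(n+1)(t-s)}\ge\int(-u)(dd^cw_t)^n\ge\int(-u)(tu-v)_+^nd\mu_u .
\]
The last integral is finite and monotone in $t$. Summing over finer and finer partitions of $[0,1]$ gives
\begin{align*}
E(v)-E(w)&\ge(n+1)\int_0^1\!\!\int(-u)(tu-v)_+^nd\mu_u\,dt\\
&=\int\big((-v)^{n+1}-(u-v)_+^{n+1}\big)d\mu_u.\qedhere
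\end{align*}
\end{proof}

The following is an energy version of the diamond inequality for masses \cite[Theorem 5.4]{DDL21}.

\begin{lemma}\label{lem:diamond}
For $w,w'\in\Eo$ we have $E(\max(w,w'))+E(P(w,w'))\le E(w)+E(w')$.
\end{lemma}

\begin{proof}
Put $q=\max(w,w')$ and $f=q-w\ge0$. For $0\le t\le1$ let $q_t=(1-t)q+tw$ and $p_t=P(w'-tf)$. Then $p_0=w'$, $p_1=P(w,w')$, and $w+w'\le p_t\le q_t$. On $\{f>0\}$ we have $w'-tf=q_t$. So $f(dd^cp_t)^n$ is carried by $\{p_t=q_t\}$, and the maximum principle gives $f(dd^cp_t)^n\le f(dd^cq_t)^n$. For $s<t$ we have $p_s-p_t\le(t-s)f$ q.e. on the contact set of $p_t$. By \eqref{eq:convex},
\[
E(p_t)-E(p_s)\le(n+1)(t-s)\int f(dd^cq_t)^n=(t-s)\frac{d}{dt}E(q_t).
\]
Summing over partitions, we get $E(p_1)-E(w')\le E(w)-E(q)$.
\end{proof}

\begin{proposition}\label{prop:two}
Let $u,v\in\Eo\setminus\{0\}$, $w=P(v-u,0)$ and $w'=P(u-v,0)$. Then
\[
E(\max(w,w'))\le\D(v,u)+\D(u,v).
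\]
\end{proposition}

\begin{proof}
The function $p=P(w,w')$ satisfies $-p\ge|u-v|$ q.e. By \eqref{eq:max},
\[
\mu_{\max(u,v)}\ge\one_{\{u>v\}}\mu_u+\one_{\{v>u\}}\mu_v .
\]
Apply \eqref{eq:picone} to $p$ and $\max(u,v)$, and then Lemma \ref{lem:one} twice:
\begin{align*}
E(p)&\ge\int(u-v)_+^{n+1}d\mu_u+\int(v-u)_+^{n+1}d\mu_v\\
&\ge E(w)+E(w')-\D(v,u)-\D(u,v).
\end{align*}
Lemma \ref{lem:diamond} concludes the proof.
\end{proof}

\subsection{Proof of the stability inequality}
We first prove a pointwise version.

\begin{proposition}\label{prop:pointwise}
Let $v\in\Eo$, $\psi\in\PSH^-$ and $\delta=\D(v,\psi)^{1/(n+1)}$. There exist $a\ge0$ and $g\in\Eo$ such that
\[
|v-\max(a\psi,2v)|\le-g\ \text{ q.e.},\qquad\|g\|\le C\delta,
\]
where $C$ depends only on $\Omega$ and $B$.
\end{proposition}

\begin{proof}
We may assume $v\ne0$. For $a\ge0$ put
\[
u_a=\max(a\psi,2v),\qquad w_a=P(v-u_a,0),\qquad w_a'=P(u_a-v,0).
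\]
Then $|v-u_a|\le-w_a-w_a'$ q.e., so we look for $a$ such that both envelopes are small.

For $a>0$, Lemma \ref{lem:trunc}, \eqref{eq:swap} and Proposition \ref{prop:two} give
\[
E(\max(w_a,w_a'))\le(1+n2^{n+1})\delta^{n+1}.
\]
By \eqref{eq:harnack}, $\max(w_a,w_a')\le-c\min(\|w_a\|,\|w_a'\|)$ on $B$. With \eqref{eq:L1} we obtain $C_1=C_1(\Omega,B)$ such that
\begin{equation}\label{eq:either}
\min(\|w_a\|,\|w_a'\|)\le C_1\delta\qquad\text{for all }a>0 .
\end{equation}
For $0\le a<b$ we have $u_a+(b-a)\psi\le u_b\le u_a$, hence
\[
w_b+(b-a)\psi\le w_a\le w_b,\qquad w_a'+(b-a)\psi\le w_b'\le w_a'.
\]
So $\|w_a\|$ and $\|w_a'\|$ are continuous on $[0,+\infty)$. Also $w_0'=0$. As $a\to+\infty$ we have $w'_a\le u_a-v\to v$ a.e., so $\lim\|w_a'\|\ge\|v\|$.

If $\|v\|\le C_1\delta$, take $a=0$ and $g=v$. Otherwise there is a largest $a\ge0$ with $\|w_a'\|\le C_1\delta$. By \eqref{eq:either}, $\|w_b\|\le C_1\delta$ for all $b>a$, and by continuity also for $b=a$. Take $g=w_a+w_a'$.
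\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
We may assume $K\supset B$ and $\|v\|=1$. Constants now depend on $\Omega,K,p$. We may also assume that $\delta$ is smaller than a fixed constant, since otherwise $a=0$ works by \eqref{eq:harnack}.

Take $a,g$ from Proposition \ref{prop:pointwise} and let $Z=K\cap\{a\psi<2v\}$. Almost everywhere on $Z$ we have $-g\ge-v\ge c$. Hence its volume satisfies
\[
|Z|\le c^{-2p}\|g\|_{L^{2p}(K)}^{2p}\le C\delta^{2p}\le|B|/2 .
\]
On $B\setminus Z$ we have $c\|a\psi\|\le|a\psi|\le2|v|$, and integration gives $\|a\psi\|\le C$. Finally, $|v-a\psi|\le|g|$ a.e. on $K\setminus Z$ and $|v-a\psi|\le|a\psi|$ on $Z$. Therefore
\[
\|v-a\psi\|_{L^p(K)}\le\|g\|_{L^p(K)}+\|a\psi\|_{L^{2p}(K)}|Z|^{1/(2p)}\le C\delta.\qedhere
\]
\end{proof}

\section{The eigenvalue problem}\label{sec:eigen}

Call a positive Borel measure $\nu$ \emph{admissible} if $I_\nu\le E$ on $\Eo$. Call it \emph{maximal} if, in addition, $\nu+\sigma$ is admissible for no positive measure $\sigma\ne0$. Thus $\lambda^n\mu$ is admissible if and only if $\lambda\le\lambda_1$. It is maximal if and only if $\lambda=\lambda_1$ and $\mu$ is critical.

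An admissible measure $\nu$ is locally finite. By H\"older's inequality, Theorem \ref{thm:ceg} applies to $f^n\nu$ whenever $0\le f\in L^{n+1}(\nu)$. In particular $\nu$ vanishes on pluripolar sets.

\subsection{The Rayleigh quotient and subsolutions}

\begin{proposition}\label{prop:sub}
A measure $\nu$ is admissible if and only if $\nu\le\mu_\psi$ for some $\psi\in\PSH^-$.
\end{proposition}

\begin{proof}
Sufficiency is \eqref{eq:picone}. Conversely, let $\nu$ be admissible, and fix $\rho\in\Eo\setminus\{0\}$ and $0<\theta<1$. Put $u_0=0$ and define $u_{k+1}\in\Eo$ by
\[
(dd^cu_{k+1})^n=\theta(-u_k)^n\nu+(dd^c\rho)^n .
\]
By Theorem \ref{thm:ceg} the sequence is well defined and decreasing, with $u_1=\rho$. Multiply the equation by $-u_{k+1}$ and integrate. Admissibility and \eqref{eq:holder} give
\[
E(u_{k+1})\le\theta E(u_{k+1})+E(u_{k+1})^{1/(n+1)}E(\rho)^{n/(n+1)}.
\]
The energies are thus bounded, and $u_k$ decreases to some $\psi_\theta\in\Eo\setminus\{0\}$ with $\mu_{\psi_\theta}\ge\theta\nu$. Along a sequence $\theta_j\nearrow1$, the functions $\psi_{\theta_j}/\|\psi_{\theta_j}\|$ converge in $L^1_{\rm loc}$ to some $\psi\in\PSH^-$. Lemma \ref{lem:closed} gives $\mu_\psi\ge\theta\nu$ for every $\theta<1$.
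\end{proof}

\subsection{Uniqueness of the ground state}
A \emph{null sequence} for an admissible measure $\nu$ is a sequence $v_j\in\Eo$ with $\|v_j\|=1$ and $E(v_j)-I_\nu(v_j)\to0$.

\begin{proposition}\label{prop:critical}
An admissible measure $\nu$ is maximal if and only if it has a null sequence. In that case there is exactly one $\varphi\in\PSH^-$ with $\|\varphi\|=1$ and $\mu_\varphi\ge\nu$. It satisfies $\mu_\varphi=\nu$, and every null sequence converges to it in $L^1_{\rm loc}$.
\end{proposition}

\begin{proof}
If $\sigma\ne0$, then $I_\sigma(v)\ge c\|v\|^{n+1}$ by \eqref{eq:harnack}. So a measure with a null sequence is maximal. If $\nu$ is maximal, then $\nu+j^{-1}\one_BdV$ is not admissible. This gives $v_j$ with $\|v_j\|=1$ and
\[
E(v_j)-I_\nu(v_j)<j^{-1}\int_B|v_j|^{n+1}dV\le C/j .
\]

Now let $(v_j)$ be a null sequence, and let $\varphi\in\PSH^-$ satisfy $\|\varphi\|=1$ and $\mu_\varphi\ge\nu$. Such a function exists by Proposition \ref{prop:sub}. Since $\mu_\varphi$ is admissible, $\mu_\varphi=\nu$. For each compact $K\supset B$, Theorem \ref{thm:stab} gives $a_j\ge0$ with $v_j-a_j\varphi\to0$ in $L^1(K)$. The normalizations force $a_j\to1$. Hence $v_j\to\varphi$, which also proves that $\varphi$ is unique.
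\end{proof}

\subsection{Existence of eigenfunctions}
When $\nu$ is not maximal, we build solutions from the pluricomplex Green function $g_x$ of $\Omega$ with pole $x$. By \cite{Dem87}, $g_x=\log|z-x|+O(1)$ belongs to $\mathcal E$, and $(dd^cg_x)^n=\delta_x$. The functions $h_j=\max(g_x,-j)$, $j\ge1$, lie in $\mathcal E^0$, and each $(dd^ch_j)^n$ is a probability measure. The Lelong--Jensen formula gives $\int\phi\,(dd^ch_j)^n\ge\phi(x)$ for every psh function $\phi$.

\begin{proposition}\label{prop:green}
Let $\phi\in\PSH^-$ satisfy $\mu_\phi\ge\nu+\sigma$, where $\nu,\sigma$ are positive measures and $\sigma\ne0$. If $\phi(x)>-\infty$, there is $u\in\PSH^-$ with $u\le g_x$ and $\mu_u=\nu$.
\end{proposition}

\begin{proof}
\emph{Step 1: inserting a pole.} Let $m=(dd^cw)^n$ be a finite measure, with $w\in\Eo$. Define $u_j\in\Eo$ by $(dd^cu_j)^n=m+(dd^ch_j)^n$, and put
\[
\tilde u_j=\big(\sup_{k\ge j}u_k\big)^*,\qquad G(m)=\lim_j\tilde u_j .
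\]
By Theorem \ref{thm:ceg}, $w+h_j\le u_j\le h_j$, and $G(m)$ decreases when $m$ increases. In particular $w+g_x\le G(m)\le g_x$, so $G(m)\in\mathcal E$. We claim that
\begin{equation}\label{eq:G}
\MA(G(m))=m,\qquad\int(-\phi)(-G(m))^nd\mu_\phi\le\int(-\phi)dm-\phi(x).
\end{equation}
Lemma \ref{lem:closed} gives $\MA(G(m))\ge m$. Since $G(m)\le g_x$, the measure $(dd^cG(m))^n$ dominates $(dd^cg_x)^n$ on pluripolar sets \cite[Lemma 4.1]{ACCP09}. Thus $(dd^cG(m))^n\ge m+\delta_x$. On the other hand $\tilde u_j\ge u_j$, so $(dd^c\tilde u_j)^n$ has mass at most $m(\Omega)+1$, and so does the limit. This proves the equality in \eqref{eq:G}. By \eqref{eq:weighted} applied to $u_j$,
\[
\int(-\phi)(-\tilde u_j)^nd\mu_\phi\le\int(-\phi)(dd^cu_j)^n\le\int(-\phi)dm-\phi(x),
\]
and the inequality in \eqref{eq:G} follows by monotone convergence.

\emph{Step 2: iteration.} Let $(K_k)$ be an exhaustion of $\Omega$ by compact sets. Starting from $m_0=0$, define
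\[
v_k=G(m_k),\qquad m_{k+1}=\min(-v_k,k)^n\,\one_{K_k\cap\{\phi>-k\}}\,\nu .
\]
Step 1 applies to each $m_k$ because $\nu$ is admissible. By induction, $m_k$ increases, $v_k$ decreases, and $m_k\le(-v_k)^n\nu$. From \eqref{eq:G} we get
\[
\int(-\phi)dm_k+\int(-\phi)(-v_k)^nd\sigma\le\int(-\phi)dm_k-\phi(x).
\]
The first integral is finite, so $\int(-\phi)(-v_k)^nd\sigma\le-\phi(x)$. As $\sigma\ne0$, the limit $u=\lim v_k\le g_x$ is not identically $-\infty$. Moreover $m_k$ increases to $(-u)^n\nu$.

Fix $t>0$ and let $\chi=\max(u,-t)+t$, a bounded psh function. Where $\chi>0$ we have $v_k\ge u>-t$, so $\chi(dd^c\max(v_k,-t))^n=\chi m_k$. By the Bedford--Taylor convergence theorem, $\chi\,\MA(u)=\chi(-u)^n\nu$. Since $t$ is arbitrary, $\mu_u=\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\nu=\lambda^n\mu$. By Proposition \ref{prop:sub}, a subsolution exists if and only if $\lambda\le\lambda_1$. Assume this holds.

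If $\nu$ is maximal, Proposition \ref{prop:critical} gives a solution $\varphi$ of which every subsolution is a multiple. If not, Proposition \ref{prop:sub} gives $\phi$ with $\mu_\phi\ge\nu+\sigma$ and $\sigma\ne0$. Proposition \ref{prop:green} then gives a solution $u\le g_x$ for each $x$ with $\phi(x)>-\infty$. These solutions are not all proportional, because a psh function is finite almost everywhere. This proves (1) and (2).

If $u\in\Eo$ is a solution, then $E(u)=I_\nu(u)$, so the constant sequence $u/\|u\|$ is a null sequence. Hence $\nu$ is maximal, $u$ is a multiple of $\varphi$, and $I_\mu(\varphi)<+\infty$.

Conversely, assume that $\nu$ is maximal and $I_\mu(\varphi)<+\infty$. There is $u\in\Eo\setminus\{0\}$ with $(dd^cu)^n=(-\varphi)^n\nu=\MA(\varphi)$. By \eqref{eq:max}, the function $\max(u,\varphi)\in\Eo$ has Monge-Amp\`ere measure at least $(dd^cu)^n$, so $\varphi\le u$ by Theorem \ref{thm:ceg}. Then $u$ is a subsolution, hence a multiple of $\varphi$, and $\varphi\in\Eo$.
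\end{proof}

A \emph{minimizing sequence} is a sequence $v_j\in\Eo\setminus\{0\}$ of bounded energy with $R(v_j)\to\lambda_1^n$.

\begin{corollary}\label{cor:min}
Assume $\lambda_1>0$. Every nonzero $L^1_{\rm loc}$ cluster point of a minimizing sequence is an eigenfunction in $\Eo$. In particular, such an eigenfunction exists if $\mu=\mu'+\sigma$, where $\mu',\sigma\ge0$, $\lambda_1(\mu')>\lambda_1(\mu)$ and $I_\sigma$ is continuous on each $\Eo_C$.
\end{corollary}

The case $\mu'=0$, with $\lambda_1(0)=+\infty$, is the existence criterion of \cite{BZ23,LZ25}.

\begin{proof}
If $v_j\to v\ne0$, then $v\in\Eo$ and $v_j/\|v_j\|$ is a null sequence for $\lambda_1^n\mu$, so Proposition \ref{prop:critical} applies. For the second assertion normalize $E(v_j)=1$. Then $\liminf I_\sigma(v_j)\ge\lambda_1(\mu)^{-n}-\lambda_1(\mu')^{-n}>0$, so $0$ is not a cluster point.
\end{proof}

\subsection{Examples}
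In the first two examples $\Omega$ is the unit ball and $s=-\log|z|$. Let $\chi$ be concave, nondecreasing and continuous on $[0,+\infty)$, with $\chi(0)=0$. Then $u=-\chi(s)$ is psh, and $s$ pushes $\MA(u)$ forward to $-d(\chi'^{\,n})$. If $\int_0^\infty\chi'^{\,n+1}ds$ is finite, then $u\in\Eo$ and this integral equals $E(u)$.

\begin{example}\label{ex:sharp}
Let $\varphi=-\min(s,1)$. It is an eigenfunction for the uniform probability measure $\mu_\varphi$ on $\{s=1\}$. Let $f=-\min((s-1)_+,1)$ and $v_\varepsilon=\varphi+\varepsilon f$, with $0<\varepsilon<1$. Then $E(v_\varepsilon)=1+\varepsilon^{n+1}$ and $\D(v_\varepsilon,\varphi)=\varepsilon^{n+1}$. On $K=\{|z|\le1/2\}$, the $L^p$ distance from $v_\varepsilon$ to $\R\varphi$ is a positive constant times $\varepsilon$. So the exponent in Theorem \ref{thm:stab} is optimal.
\end{example}

\begin{example}\label{ex:hardy}
This example comes from Hardy's inequality; compare the one-dimensional examples in \cite{Le26}. Let $\alpha=n/(n+1)$, $\varphi=-s^\alpha$ and $\mu=\mu_\varphi$. The push-forward of $\mu$ is $\alpha^{n+1}s^{-n-1}ds$. The functions $v_\varepsilon=-\min(s^{\alpha+\varepsilon},s^{\alpha-\varepsilon})$ tend to $\varphi$ as $\varepsilon\searrow0$, and
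\[
E(v_\varepsilon)-I_\mu(v_\varepsilon)=\frac{(\alpha+\varepsilon)^{n+1}+(\alpha-\varepsilon)^{n+1}-2\alpha^{n+1}}{(n+1)\varepsilon}\longrightarrow0 .
\]
Hence $\lambda_1=1$, $\mu$ is critical, and $\varphi$ is the only subsolution at this level, up to scaling. Here $I_\mu(\varphi)=+\infty$, so there is no eigenfunction in $\Eo$.

The measure $\mu'=\one_{\{s>1\}}\mu$ also has $\lambda_1(\mu')=1$, as one sees by testing with $-\min(s,s^{\alpha-\varepsilon})$. It is not critical, since $\mu$ is admissible. So uniqueness fails for $\mu'$ at $\lambda=\lambda_1$.
\end{example}

\begin{example}\label{ex:wild}
Let $n\ge2$ and $\Omega=\{|z|<1/2\}$. Kiselman's function \cite{Kis84}
\[
g=(-\log|z_1|)^{1/n}(|z_2|^2+\dots+|z_n|^2-1)
\]
lies in $\PSH^-$, and $\MA(g)$ has infinite mass on $K=\{|z|\le1/4\}$. Fix $\rho\in\mathcal E^0\setminus\{0\}$ and put $g_M=\max(g,M\rho)$. Then $\int_K(dd^cg_M)^n\to+\infty$ as $M\to+\infty$.

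Starting from $\varepsilon_1=1$, choose $M_j$ with $\varepsilon_j^n\int_K(dd^cg_{M_j})^n\ge j$ and set $\psi_j=\sum_{i\le j}\varepsilon_ig_{M_i}$. By dominated convergence we can then choose $0<\varepsilon_{j+1}\le\varepsilon_j/2$ with
\[
\int(-\psi_j)\Big[1-\Big(\frac{\psi_j}{\psi_j+2\varepsilon_{j+1}g}\Big)^n\Big](dd^c\psi_j)^n\le\frac1j .
\]
The limit $\psi=\lim\psi_j$ satisfies $\psi\ge\psi_j+2\varepsilon_{j+1}g$ and $\MA(\psi)\ge(dd^c\psi_j)^n$. Hence $\D(\psi_j,\psi)\le1/j$, and $\mu_\psi$ is critical, with $\lambda_1=1$ and ground state $\psi$. But $\MA(\psi)(K)=+\infty$, so no subsolution at the level $\lambda_1$ belongs to $\mathcal E$.
\end{example}

\section{The iterative approach}\label{sec:iter}

The scheme \eqref{eq:iter} is unchanged when $\mu$ is multiplied by a constant, so we assume $\lambda_1=1$. Write $\|\cdot\|_\mu$ for the norm of $L^{n+1}(\mu)$. For $0\le f\in L^{n+1}(\mu)$ put $Sf=-u$, where $u\in\Eo$ solves $(dd^cu)^n=f^n\mu$. Then
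\begin{equation}\label{eq:S}
\|Sf\|_\mu^{n+1}\le E(-Sf)=\int(Sf)f^nd\mu\le\|Sf\|_\mu\|f\|_\mu^n .
\end{equation}
The map $S$ is increasing and positively homogeneous. Dinew's mixed inequality \cite{Din09} gives $(dd^c(-Sf-Sg))^n\ge(f+g)^n\mu$, so $S$ is subadditive. Hence $Sf-Sg\le S((f-g)_+)$, and
\begin{equation}\label{eq:nonexp}
\|Sf-Sg\|_\mu^{n+1}\le\|S((f-g)_+)\|_\mu^{n+1}+\|S((g-f)_+)\|_\mu^{n+1}\le\|f-g\|_\mu^{n+1}.
\end{equation}
Put $f_k=S^k(-u_0)$ and $r_k=R(u_k)^{1/n}\ge1$, so that $-u_k=r_0\cdots r_{k-1}f_k$. By \cite[Section 5]{LZ25}, $(r_k)$ is nonincreasing and $E(u_k)$ is bounded.

\begin{proof}[Proof of Theorem \ref{thm:iter}]
(1) Suppose that $r=\lim r_k>\theta>1$. Then $\|f_k\|_\mu=O(r^{-k})$, so $F=\sum\theta^kf_k$ lies in $L^{n+1}(\mu)$. Subadditivity and \eqref{eq:nonexp} give $\theta SF\le F$ $\mu$-a.e. Thus $-SF$ is a subsolution at the level $\theta>\lambda_1$, contradicting Theorem \ref{thm:main}.

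(2) By (1), $(u_k)$ and $(-f_k)$ are minimizing sequences. If there is no eigenfunction in $\Eo$, Corollary \ref{cor:min} gives $u_k\to0$.

Otherwise let $-\Phi$ be one, so that $S\Phi=\Phi$. By \eqref{eq:nonexp}, $\|f_k-a\Phi\|_\mu$ is nonincreasing in $k$ for each $a\ge0$. Since $\int f_0\Phi^nd\mu>0$, we have $\|f_0-a\Phi\|_\mu<\|a\Phi\|_\mu$ for large $a$. Hence $\inf_k\|f_k\|_\mu>0$, and $\prod r_k<+\infty$.

Every subsequence of $(f_k)$ has a further subsequence converging to some $c\Phi$, $c\ge0$, in $L^1_{\rm loc}$ and $\mu$-a.e. For every $M>0$,
\[
f_k\le M\Phi+S^k((f_0-M\Phi)_+),
\]
and the norm of the last term tends to $0$ as $M\to+\infty$, uniformly in $k$. By Vitali's theorem the subsequence converges in $L^{n+1}(\mu)$. So $c>0$, and by monotonicity $\|f_k-c\Phi\|_\mu\to0$ along the whole sequence. This determines $c$ and proves (2).

(3) An eigenfunction $-\Phi\in\Eo$ exists by Corollary \ref{cor:min}. Let $d(f)=\min_{a\in\R}\|f-a\Phi\|_\mu$. We claim that there is $\kappa<1$ with $d(Sf)\le\kappa d(f)$ for all $f\ge0$.

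Let $a\ge0$ attain the minimum, and put $p=(f-a\Phi)_+$ and $q=(a\Phi-f)_+$. Then
\begin{equation}\label{eq:balance}
pq=0,\qquad\int\Phi p^nd\mu=\int\Phi q^nd\mu,
\end{equation}
and $d(Sf)^{n+1}\le\|Sp\|_\mu^{n+1}+\|Sq\|_\mu^{n+1}$ by \eqref{eq:nonexp}. If the claim fails, there are $p_j,q_j\ge0$ satisfying \eqref{eq:balance} with
\[
\|p_j\|_\mu^{n+1}+\|q_j\|_\mu^{n+1}=1,\qquad\|Sp_j\|_\mu^{n+1}+\|Sq_j\|_\mu^{n+1}\to1 .
\]
After extracting, and possibly exchanging $p_j$ and $q_j$, we have $\|p_j\|_\mu\to b>0$. By \eqref{eq:S}, $\|Sp_j\|_\mu\to b$ and $E(-Sp_j)\to b^{n+1}$. So $(-Sp_j)$ is minimizing, and we may assume $Sp_j\to c'\Phi$ in $L^1_{\rm loc}$ and $\mu$-a.e. Continuity of $I_\mu$ gives $\|c'\Phi\|_\mu=b$, so the convergence also holds in $L^{n+1}(\mu)$. Therefore $\int c'\Phi p_j^nd\mu\to b^{n+1}$.

By H\"older's inequality this forces $\|c'\Phi\one_{\{p_j>0\}}\|_\mu\to b$, that is, $\|\Phi\one_{\{p_j=0\}}\|_\mu\to0$. Since $q_j$ vanishes outside $\{p_j=0\}$, we get $\int\Phi q_j^nd\mu\to0$. This contradicts \eqref{eq:balance} and proves the claim.

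Let $a_k$ attain $d(f_k)$, and let $c\Phi=\lim f_k$. By monotonicity, $\|c\Phi-a_k\Phi\|_\mu\le d(f_k)$. So $\|f_k-c\Phi\|_\mu\le2d(f_k)=O(\kappa^k)$. Finally \eqref{eq:S} gives $r_k\le\|f_{k-1}\|_\mu/\|f_k\|_\mu=1+O(\kappa^k)$, and both estimates follow.
\end{proof}

\section{The real Monge-Amp\`ere operator}\label{sec:real}

As in \cite[Section 7]{LZ25}, let $L(z)=(\log|z_1|,\dots,\log|z_n|)$. Then $\Omega=L^{-1}(D)$ is a bounded hyperconvex domain. The map $u\mapsto u\circ L$ identifies convex functions on $D$ with toric, that is torus invariant, psh functions on $\Omega$. With our normalization, $L_*(dd^c(u\circ L))^n=n!\,\MR(u)$.

This map identifies $\Eo(D)$ with the toric elements of $\Eo(\Omega)$. Indeed, the latter vanish continuously at the boundary by \cite[Proposition 7.3]{LZ25}. Conversely, let $v\in\Eo(D)$ and $V=v\circ L$. The function $\min(V+\varepsilon,0)$ is continuous with compact support, so $V_\varepsilon=P(V+\varepsilon,0)\in\Eo$. We have $V\le V_\varepsilon\le V+\varepsilon$, and the maximum principle on the contact set gives $E(V_\varepsilon)\le n!\,E_\R(v)$. Hence $V\in\Eo$.

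We also use that $\sup_D|\gamma|\le C_K\inf_K|\gamma|$ for convex $\gamma\le0$ and compact $K\subset D$.

\begin{proof}[Proof of Theorem \ref{thm:real}]
(1) Apply Proposition \ref{prop:pointwise} to $v\circ L$ and $\psi\circ L$. The function $g$ constructed there is toric. So for some $a\ge0$,
\[
\eta:=\sup_D|v-\max(a\psi,2v)|\le C\,\D(v\circ L,\psi\circ L)^{1/(n+1)}.
\]
If $\sup_D|v|\le3\eta$, the multiple $0$ of $\psi$ gives the result. Otherwise pick $x_0$ with $v(x_0)<-3\eta$. Note that $|v|\le\eta$ wherever $a\psi\le2v$. Hence $a\psi(x_0)>2v(x_0)$, and $x_0$ lies in the convex set $U=\{a\psi<-2\eta\}$. For the same reason $U$ does not meet $\{a\psi=2v\}$. By connectedness, $a\psi>2v$ on $U$. Therefore $|v-a\psi|\le|a\psi|\le2\eta$ where $a\psi\le2v$, and $|v-a\psi|\le\eta$ elsewhere.

(2) Replacing $\nu$ by $\lambda^n\nu$, assume $\lambda=1$. Define admissible and maximal measures on $D$ using $E_\R$. By (1), a measure that has a subsolution is admissible.

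Conversely, let $\nu$ be admissible, and let $\tilde\nu$ be the toric measure with $L_*\tilde\nu=n!\,\nu$. The torus average of a function in $\Eo_C$ lies in $\Eo_C$, by convexity and compactness. So for a toric measure it suffices to check the hypothesis of Theorem \ref{thm:ceg} on toric functions. In particular $\tilde\nu$ vanishes on pluripolar sets. The proof of Proposition \ref{prop:sub}, with $\rho$ toric, now involves only toric functions, and it produces a convex subsolution.

Suppose that $\nu$ is maximal, and fix $x_0\in D$. As $\nu+j^{-1}\delta_{x_0}$ is not admissible, there are $v_j\in\Eo(D)$ with $v_j(x_0)=-1$ and $E_\R(v_j)-I_\nu(v_j)\to0$. By (1), $v_j\to\psi/|\psi(x_0)|$ uniformly on $D$, for every subsolution $\psi$. So the subsolutions are proportional and tend to $0$ at $\partial D$. They are solutions, because $(-\psi)^{-n}\MR(\psi)\ge\nu$ is admissible.

Suppose instead that $\nu+\sigma$ is admissible for some $\sigma\ne0$. Since $I_\sigma(v)\ge c\sup_D|v|^{n+1}$, the measure $\nu+c\delta_x$ is admissible for every $x\in D$. So for every $x$ there is a subsolution whose Monge-Amp\`ere measure has an atom at $x$. A Radon measure has only countably many atoms, so these subsolutions are not all proportional.
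\end{proof}

\end{document}
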